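\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\A{{\mathcal{A}}}
\newcommand\B{{\mathcal{B}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Gaps of product sequences]{A short proof of the Cilleruelo--L\^{e}
bounds for gaps of product sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a sequence of positive integers whose upper Banach density exceeds
$\alpha$, and let $\A\cdot\A=\{b_1<b_2<\ldots\}$. Cilleruelo and L\^{e} showed
that $b_{n+1}-b_n\ll\alpha^{-3}$ infinitely often, that
$b_{n+t}-b_n\ll t^2\alpha^{-4}$ infinitely often for each $t\ge2$, and that
both bounds have the right order of magnitude. We give a short proof of all
four statements, with better constants. The two lower bounds are read off from
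one quadratic congruence, for all $\alpha$ and $t$ at once.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\A=\{a_1<a_2<\ldots\}$ is an infinite set of positive integers and
$$\B=\A\cdot\A=\{b_1<b_2<\ldots\}$$
is its product sequence. We write $\underline d(\A)$ and $\overline d(\A)$ for
the lower and upper asymptotic densities of $\A$, and
$$d^*(\A)=\limsup_{|I|\to\infty}\frac{|\A\cap I|}{|I|}$$
for its upper Banach density, the limit being taken over intervals $I$ of
integers. Problem 22 of S\'ark\"ozy's list \cite{sarkozy} is the following.

\begin{question}
Does $\underline d(\A)>\alpha>0$ force $\liminf_{n\to\infty}(b_{n+1}-b_n)$ to
be bounded in terms of $\alpha$ alone?
\end{question}

The answer is yes. B\'erczi \cite{berczi} obtained the bound $O(\alpha^{-4})$,
and S\'andor \cite{sandor} obtained $O(\alpha^{-3})$ under the hypothesis
$\overline d(\A)>\alpha$. Under the same hypothesis, Cilleruelo, Ramana and
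Ramar\'e \cite[Theorem 1.4]{crr} reached $O_\epsilon(\alpha^{-2-\epsilon})$ for
every $\epsilon>0$.

For the upper Banach density the problem was settled by Cilleruelo and L\^{e}
\cite{cl}, who found that the correct exponent is $-3$.

\begin{theorem}\label{t1}
If $0<\alpha<1$ and $d^*(\A)>\alpha$, then $b_{n+1}-b_n<4\alpha^{-3}$ for
infinitely many $n$.
\end{theorem}

\begin{theorem}\label{t2}
Given $0<\alpha<1$, one can choose $\A$ so that $d^*(\A)>\alpha$ and
$b_{n+1}-b_n>2^{-6}\alpha^{-3}$ for all $n$.
\end{theorem}

They also determined the order of the smallest $t$-gaps $b_{n+t}-b_n$.

\begin{theorem}\label{t3}
If $0<\alpha<1$, $t\ge2$ and $d^*(\A)>\alpha$, then
$b_{n+t}-b_n<4t^2\alpha^{-4}$ for infinitely many $n$.
\end{theorem}

\begin{theorem}\label{t4}
Given $0<\alpha<1$ and $t\ge2$, one can choose $\A$ so that $d^*(\A)>\alpha$
and $b_{n+t}-b_n>2^{-12}t^2\alpha^{-4}$ for all $n$.
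\end{theorem}

The constants above are those of the present note; the proofs in \cite{cl} give
$16$, $2^{-12}$, $25$ and $2^{-22}$ respectively. Our purpose is to prove these
theorems more simply.

Most of the work in \cite{cl} goes into Theorems \ref{t2} and \ref{t4}. There a
Sidon set of Erd\H{o}s and Tur\'an \cite{et} is repeated periodically, and
pieces of the resulting set are placed far apart by an explicit recursion. The
interaction between pieces is estimated case by case. Each of the two theorems
then needs its own case analysis inside a piece, and its own second example for
large $\alpha$.

We keep from \cite{cl} the plan of using distant pieces of a periodic set, and
from \cite{et} the idea of storing a quadratic residue in the last digit. But
we do not pass through a Sidon set. We let the index in an
Erd\H{o}s--Tur\'an type formula run over all nonnegative integers. The
difference of two products with the same sum of factors is then at least $p^2$
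times a value of a quadratic polynomial, taken at one of its roots modulo $p$,
and both lower bounds follow at once (Lemma \ref{parabola}). The value $p=1$ is
allowed, so large $\alpha$ is no exception. The pieces are placed without any
estimates, using only that the difference of two distinct polynomials without
constant term tends to infinity in absolute value (Lemma \ref{blocks}).

For Theorem \ref{t1}, the subdivision of an interval and the Cauchy--Schwarz
inequality in \cite{cl} are replaced by a comparison of $k$ consecutive gaps of
$\A$ with $1+2+\cdots+k$, a device familiar from the theory of Sidon sets (see
\cite{lindstrom}). The proof of Theorem \ref{t3} in \cite{cl} is already short,
and ours is essentially the same. The only result we quote in the proofs is
Bertrand's postulate: for every integer $m\ge1$ there is a prime in $(m,2m]$
\cite[Theorem 418]{hw}.

\smallskip

\textbf{Notation.} The integer part of $x$ is $\lfloor x\rfloor$. For a set $V$
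of integers we put $x+V=\{x+v:v\in V\}$, $xV=\{xv:v\in V\}$ and
$$P_s(V)=\{uv:\ u,v\in V,\ u+v=s\}.$$

\section{Proof of the results}

The upper bounds start from a variant of \cite[Lemma 1]{cl}.

\begin{lemma}\label{window}
If $d^*(\A)>\alpha>0$ and $k$ is a positive integer, then
$a_{m+k}-a_m<k/\alpha$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Otherwise, once finitely many terms are discarded, each half-open interval of
length $k/\alpha$ contains at most $k$ terms of $\A$. Covering $I$ by such
intervals gives $|\A\cap I|\le\alpha|I|+O(1)$, so $d^*(\A)\le\alpha$.
\end{proof}

In the next two proofs we take any $m$ given by Lemma \ref{window} and find
close products among $a_m,\ldots,a_{m+k}$. This suffices, because these
products are at least $a_m^2$ and $m$ can be arbitrarily large.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $k=\lfloor2/\alpha\rfloor$. The $k$ gaps between $a_m,\ldots,a_{m+k}$ add
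up to less than $k/\alpha<k(k+1)/2=1+2+\cdots+k$. So for some $r\le k$ the
$r$-th smallest gap is less than $r$, and two of the $r$ smallest gaps have the
same length $d<k$. If they begin at $a$ and $a'$, with $a<a'$, then
$a'(a+d)$ and $a(a'+d)$ belong to $\B$ and
\[
0<a'(a+d)-a(a'+d)=d(a'-a)<k^2/\alpha\le4\alpha^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $k=\lfloor4t/\alpha\rfloor$. There are $(k+1)(k+2)/2>2t(k+1)/\alpha$ pairs
$a\le a'$ among $a_m,\ldots,a_{m+k}$, and their sums take fewer than
$2(k+1)/\alpha$ values. Hence $t+1$ of the pairs have the same sum $s$. As
$4aa'=s^2-(a'-a)^2$, their products are distinct and differ by less than
$(k/\alpha)^2/4\le4t^2\alpha^{-4}$.
\end{proof}

We turn to the lower bounds. Fix an integer $t\ge1$ and a number $G\ge1$.

\begin{definition}
A set of integers is \emph{sparse} if among any $t+1$ of its elements there are
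two that differ by at least $G$.
\end{definition}

Thus $\B$ is sparse exactly when $b_{n+t}-b_n\ge G$ for all $n$. The next lemma
shows that only products whose factors have the same sum need to be controlled.

\begin{lemma}\label{blocks}
Let $U$ be an infinite set of nonnegative integers such that $P_s(U)$ is sparse
for every $s$. Then there is a sequence $\A$, containing a translate of every
finite subset of $U$, such that $\A\cdot\A$ is sparse.
\end{lemma}

\begin{proof}
Let $F$ be a finite set of integers, all at least $G$, with $F\cdot F$ sparse,
and let $V\subset U$ be finite. We claim that $F\cup(x+V)$ has the same
properties as $F$ when the integer $x\ge G$ is large. Its product set is the
union of the pieces
$$F\cdot F,\qquad fx+fV\quad(f\in F),\qquad x^2+sx+P_s(V)\quad(s\in V+V).$$
The finite sets $F\cdot F$, $fV$ and $P_s(V)$ do not depend on $x$, and they
are sparse (for $fV$, because $f\ge G$). The shifts $0$, $fx$ and $x^2+sx$ are
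distinct polynomials in $x$ without constant term. So for large $x$ any two
pieces are at distance at least $G$, and their union is sparse, as claimed.

Starting from $F=\emptyset$, apply the claim successively with
$V=U\cap[0,n]$ for $n=1,2,\ldots$, and let $\A$ be the union of the sets
obtained. Any $t+1$ elements of $\A\cdot\A$ are already present at a finite
stage, so $\A\cdot\A$ is sparse.
\end{proof}

It remains to produce a dense set $U$.

\begin{lemma}\label{parabola}
Let $p$ be a prime or $1$. For $i\ge0$ let $r_i\in[0,p-1]$ be the residue of
$\binom i2$ modulo $p$, and put
$$u_i=(2p-1)i+r_i,\qquad U=\{u_0,u_1,\ldots\}.$$
Then every $P_s(U)$ is sparse for $G=\max\{p^3,\lfloor t/2\rfloor^2p^4\}$.
\end{lemma}

\begin{proof}
Suppose that $s=u_i+u_j$. Since $0\le r_i+r_j<2p-1$, the numbers $i+j$ and
$r_i+r_j$ are the quotient and the remainder of $s$ on division by $2p-1$. As
$ij=\binom{i+j}2-\binom i2-\binom j2$, it follows that $s$ determines the
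polynomial $(X-i)(X-j)$ modulo $p$.

Now take $t+1$ elements $u_{i_h}u_{j_h}$ of $P_s(U)$, where
$u_{i_h}+u_{j_h}=s$, $i_h\le j_h$ and $i_0<i_1<\cdots<i_t$. By the above, every
$i_h$ is a root modulo $p$ of
$$Q(X)=(X-i_t)(X-j_t).$$
In particular the positive integer $Q(i_0)$ is at least $p$. Moreover $Q$ has
at most two roots modulo $p$, so some $\lfloor t/2\rfloor+1$ of the $i_h$ are
congruent, and $Q(i_0)\ge(i_t-i_0)^2\ge\lfloor t/2\rfloor^2p^2$. Finally
$u_{i+1}-u_i\ge p$ for all $i$, and $u_{j_0}=u_{i_t}+u_{j_t}-u_{i_0}$, whence
\[
u_{i_t}u_{j_t}-u_{i_0}u_{j_0}=(u_{i_t}-u_{i_0})(u_{j_t}-u_{i_0})
\ge p^2Q(i_0)\ge G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t4}]
Let $p$ be the largest number, prime or equal to $1$, with $2p-1<1/\alpha$. The
next prime is at most $2p$ by Bertrand's postulate, so $1/\alpha<4p$. Apply
Lemma \ref{blocks} to the set $U$ of Lemma \ref{parabola}. For every $N$ the
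resulting sequence $\A$ contains a translate of
$\{u_0,\ldots,u_{N-1}\}\subset[0,(2p-1)N)$, so
$$d^*(\A)\ge\frac1{2p-1}>\alpha.$$
Also $b_{n+t}-b_n\ge G$ for all $n$. For $t=1$ we have
$G=p^3>2^{-6}\alpha^{-3}$, and for $t\ge2$ we have
$G\ge(t/3)^2p^4>2^{-12}t^2\alpha^{-4}$.
\end{proof}

\section{A related question}

The set $U$ does not depend on $t$, but $\A$ does, through the requirement in
the proof of Lemma \ref{blocks} that its terms be at least $G$.

\begin{question}
For a given $\alpha$, can one sequence satisfy Theorem \ref{t4} for all
$t\ge2$?
\end{question}

It cannot. By Lemma \ref{window} with $k=t$, the products
$a_1a_m<\cdots<a_1a_{m+t}$ show that $b_{n+t}-b_n<a_1t/\alpha$ for infinitely
many $n$. Hence every sequence as in Theorem \ref{t4} has
$a_1>2^{-12}t\alpha^{-3}$.

Nor can Lemma \ref{blocks} be bypassed by taking a translate of $U$ for $\A$.
Such a set has asymptotic density greater than $\alpha$, so the theorem of
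Cilleruelo, Ramana and Ramar\'e quoted in the introduction gives it infinitely
many gaps $b_{n+1}-b_n=O_\epsilon(\alpha^{-2-\epsilon})$. Their paper also
improves the estimate for the quotient set $\A/\A$ in the last section of
\cite{cl}, which is independent of Theorems \ref{t1}--\ref{t4} and is not
treated here.

\end{document}
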